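\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\ND}{ND}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\cone}{cone}

\title{The order of topological minimal self-joinings in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

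\begin{document}

\begin{abstract}
Bitar, Donoso and Petite proved that a finitely generated abelian group of rank $d$ has no action with $(2d+2)$-fold topological minimal self-joinings. For $d\geq 2$, we show that order $2d+1$ is already impossible, and we construct a free subshift of order $d+2$. The largest possible order therefore grows linearly with the rank, and in rank two it is exactly $4$.
\end{abstract}

\maketitle

\section{Introduction}

Let a countable abelian group $G$ act minimally on an infinite compact metric space $X$. If two coordinates of a point of $X^n$ lie on the same orbit, the diagonal orbit of that point cannot be dense. The system has \emph{$n$-fold topological minimal self-joinings} (TMSJ) when all other points of $X^n$ have dense orbit. This notion is due to A.~del Junco \cite{dJ}. For $G=\Z$, J.~King \cite{King} gave a $2$-fold example and proved that no $4$-fold example exists. His obstruction consists of a forward asymptotic pair and a backward asymptotic pair: at every time, one of the two is close to the diagonal.

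In higher rank, half-lines are replaced by the non-deterministic half-spaces of M.~Boyle and D.~Lind \cite{BL}. Donoso, Maass and Petite \cite{DMP} showed that these half-spaces have empty intersection. Recently, Bitar, Donoso and Petite covered $\Z^d$ by at most $d+1$ of them and deduced that a finitely generated abelian group of rank $d$ has no action with $(2d+2)$-fold TMSJ \cite[Theorem D]{BDP}. They also constructed faithful $\Z^d$-actions with $2$-fold TMSJ. Finite generation matters here, since Kanigowski, Kasprzak and Lorenzo-Laguno \cite{KKL} obtained TMSJ of all orders for infinite direct sums of finite abelian groups.

These results place the largest order in rank $d$ between $2$ and $2d+1$, without deciding whether it depends on $d$. In this paper we improve both bounds.

\subsection*{A smaller limit to folding}
The bound $2d+2$ spends two points on each half-space. In rank at least two, this count is never optimal.

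\begin{thmx}\label{thm:A}
Let $G$ be a finitely generated abelian group of rank $d\geq2$. Then no system $(X,T,G)$ has $(2d+1)$-fold TMSJ.
\end{thmx}

The reason is that the boundaries of the regions where a point agrees with other points are forced to cross. At a crossing, one point serves in two asymptotic pairs.

\subsection*{Systems of high order}
In the other direction, the dependence on the rank is real, and it is linear.

\begin{thmx}\label{thm:B}
Let $G$ be a finitely generated abelian group of rank $d\geq2$. Then there is a free $G$-subshift with $(d+2)$-fold TMSJ.
\end{thmx}

The two bounds meet when $d=2$.

\begin{corx}
A finitely generated abelian group of rank two, such as $\Z^2$, has an action with $n$-fold TMSJ if and only if $n\leq4$.
\end{corx}

For $d\geq3$ the largest order lies between $d+2$ and $2d$, and we do not determine its exact value.

A system with $4$-fold TMSJ cannot have two opposite non-deterministic half-spaces, whereas constructions by concatenation of blocks typically produce such half-spaces along their fault lines. For Theorem~\ref{thm:B} we build instead a hierarchy of subshifts, each simulating the next, that are deterministic away from the $d+1$ normals of a simplex. Hierarchical simulation goes back to G\'acs \cite{Gacs} and to Durand, Romashchenko and Shen \cite{DRS}. It was used to control non-expansive lines by Hochman \cite{Hoc}, from whom we take the idea of carrying the simulated rule as data, and by Zinoviadis \cite{Zin}. Our treatment of intermediate results is a spatial form of Bennett's reversible computation \cite{Ben}, and the sets on which we store information imitate the Sierpi\'nski patterns of Ledrappier's shift \cite{Led}. Finally, we deform the hierarchy by bounded displacements at each level, in the manner of the spacers of Chacon \cite{Cha} and King.

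\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and states the results we quote. Theorem~\ref{thm:A} is proved in Section~\ref{sec:upper}. Section~\ref{sec:sim} constructs one step of the hierarchy, and Section~\ref{sec:lower} assembles these steps to prove Theorem~\ref{thm:B}. The last two sections do not depend on Section~\ref{sec:upper}.

\section{Preliminaries and Background}\label{sec:prelim}

A \emph{system} $(X,T,G)$ is an action of $G$ by homeomorphisms $T^g$ on a compact metric space $(X,\dist)$.

\begin{definition}
A system with countable abelian acting group has \emph{$n$-fold TMSJ} if it is infinite and minimal, and every $n$-tuple of points on pairwise distinct orbits has dense orbit in $X^n$.
\end{definition}

This property is called sTMSJ in \cite{BDP}. An infinite minimal system has no isolated points, hence uncountably many orbits. So $n$-fold TMSJ implies all lower orders.

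\begin{theorem}[{\cite[Theorem C]{BDP}}]\label{thm:exp}
A system with $2$-fold TMSJ is expansive.
\end{theorem}

We write $B(q,r)$ for the closed Euclidean ball in $\R^d$, and $H_\nu=\{q:\langle q,\nu\rangle<0\}$. For a $\Z^d$-system, $\ND(X)$ is the set of unit vectors $\nu$ such that, for every $\ve>0$, there are $x\neq y$ with $\dist(T^px,T^py)\leq\ve$ for all $p\in H_\nu\cap\Z^d$.

\begin{theorem}[{\cite{BL,DMP}; see also \cite[Section 4.1]{BDP}}]\label{thm:nd}
If $X$ is infinite, then $\ND(X)$ is closed and its convex hull contains $0$.
\end{theorem}

The polar of a convex cone $K$ is $K^\circ=\{w:\langle w,q\rangle\leq0\text{ for all }q\in K\}$. The shift on configurations is $(S^gx)(p)=x(p+g)$.

We will also use two standard facts. The first is the Sauer--Shelah lemma \cite{Sau}: if $A\subseteq\{0,1\}^m$ and no projection of $A$ to $s$ coordinates is onto $\{0,1\}^s$, then $|A|\leq(m+1)^s$. The second is that $t$ steps of a fixed Turing machine can be carried out by a Boolean circuit of size polynomial in $t$.

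\section{Limits to folding through crossings}\label{sec:upper}

In this section we prove Theorem~\ref{thm:A}. If $(X,T,G)$ has $n$-fold TMSJ, so does the action of $G/\Tor(G)$ on $X/\Tor(G)$. We therefore assume, aiming at a contradiction, that $d\geq 2$ and that $(X,T,\Z^d)$ has $(2d+1)$-fold TMSJ. We abbreviate $\ND=\ND(X)$.

\subsection{Covering by asymptotic pairs}
Let $\mu$ be an invariant probability measure; it has no atoms. By Theorem~\ref{thm:exp}, there is an expansivity constant $c$ so small that all closed $c$-balls have measure less than $1/(d+1)$. For $0<\ve\leq c$ set
\[D_\ve(x,y)=\{p\in\Z^d:\dist(T^px,T^py)>\ve\}.\]
By expansivity and compactness, $\dist(T^px,T^py)$ is uniformly small when $p$ is far from $D_c(x,y)$. Thus $\nu\in\ND$ as soon as $D_\ve(x,y)$ misses a translate of $H_\nu$ for some $x\neq y$. If $y=T^sx\neq x$, then $D_\ve(x,y)$ is the set of visits of $x$ to a nonempty open set, so it is syndetic.

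The first lemma is a form of the covering argument of \cite{King,BDP}.

\begin{lemma}\label{lem:king}
Consider at most $d+1$ pairs $(x_i,y_i)$, involving at most $2d+1$ points. Suppose that the pairs contained in a single orbit, if any, all lie on the orbit of one point $x$, and that their sets $D_\ve$ have a common element $p$. Then $\bigcap_iD_\ve(x_i,y_i)\neq\emptyset$.
\end{lemma}

\begin{proof}
Choose representatives $z_1=x,z_2,\dots,z_m$ of the orbits involved, where $x$ and $p$ are arbitrary if no pair lies in a single orbit. Each pair has the form $(T^sz_a,T^tz_b)$. Let $O\subseteq X^m$ be the open set of tuples $(z'_a)$ satisfying all the corresponding inequalities $\dist(T^sz'_a,T^tz'_b)>\ve$. Put $z'_1=T^px$ and choose the other coordinates independently with law $\mu$. The inequalities with $a=b$ hold, and each of the others fails with probability less than $1/(d+1)$. So $O$ is nonempty, and the dense orbit of $(z_1,\dots,z_m)$ visits it.
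\end{proof}

In particular, $\ND\cap-\ND=\emptyset$.

\begin{lemma}\label{lem:meet}
If $\ve$ is small enough, then $D_\ve(x,y)\cap D_\ve(x',y')\neq\emptyset$ whenever $x\neq y$ and $x'\neq y'$.
\end{lemma}

\begin{proof}
Take $p\in D_c(x,y)$ and $p'\in D_c(x',y')$ minimizing $r=|p-p'|$. The open ball of center $p'$ and radius $r$ misses $D_c(x,y)$, and symmetrically. Suppose that $r\to\infty$ and $(p-p')/r\to\nu$ along a sequence of such data. Limit points of $(T^px,T^py)$ and of $(T^{p'}x',T^{p'}y')$ then show that $\pm\nu\in\ND$, which is impossible. So $r$ is uniformly bounded, say by $r_0$. By uniform continuity, for small $\ve$ each set $D_\ve$ contains all lattice points within $r_0$ of the corresponding set $D_c$.
\end{proof}

Fix such an $\ve$, write $D=D_\ve$, and define the closed set
\[\Omega(x,y)=\{q\in\R^d:|q-p|\geq\sqrt d\text{ for all }p\in D(x,y)\}.\]
We say that $(x,y)$ \emph{covers} a subset of $\R^d$ if this subset misses $D(x,y)$, and that $(x,y,z)$ covers it if it misses $D(x,y)\cap D(x,z)$. We will often pass to limits, using two observations. A lattice point covered by all but finitely many terms of a convergent sequence is covered by the limit. Also, if each $\Omega(x_j,y_j)$ omits a point of a fixed bounded set, then $\lim x_j\neq\lim y_j$.

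Let $\Sigma\supseteq\ND$ be the set of unit vectors $w$ such that some triple $(x,y,z)$ with $y\neq x$ and $z\neq x$ covers a translate of $H_w$. Let $Z$ be the union of the cones $-\cone(\nu_1,\dots,\nu_{d-1})$ with $\nu_i\in\ND$.

\begin{lemma}\label{lem:sigma}
The sets $\Sigma$ and $Z$ are closed and disjoint.
\end{lemma}

\begin{proof}
If $(x,y,z)$ witnesses $w\in\Sigma$, then $D(x,y)\cap D(x,z)$ is nonempty by Lemma~\ref{lem:meet}. After a translation, this set contains $0$ and lies in $\{\langle\cdot,w\rangle\geq-1\}$. Taking limits of such triples shows that $\Sigma$ is closed.

Suppose that $w\in\Sigma\cap-\cone(\nu_1,\dots,\nu_{d-1})$ with $\nu_i\in\ND$. The closures of $H_w,H_{\nu_1},\dots,H_{\nu_{d-1}}$ cover $\R^d$. The first is covered by a triple $(x,y,z)$ with $y,z\neq x$. Each of the others is covered by a pair of distinct points, which lie on distinct orbits because their set $D$ is not syndetic. These are $d+1$ pairs on at most $2d+1$ points, contradicting Lemmas~\ref{lem:king} and~\ref{lem:meet}.

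In particular, no convex combination of $d-1$ elements of $\ND$ vanishes. By compactness these combinations are bounded away from $0$, so $Z$ is closed.
\end{proof}

\subsection{A cone adapted to the system}

\begin{lemma}\label{lem:cone}
There is a closed convex cone $K$ with nonempty interior such that, writing $W$ for the set of unit vectors of $\partial K^\circ$:
\begin{enumerate}[label=(\alph*)]
\item $K\setminus\{0\}\subseteq H_{\nu_0}$ for some $\nu_0\in\ND$;
\item there is $\kappa>0$ such that every nonzero $q\in\partial K$ has an outer normal $w\in W$ with $B(q-\kappa|q|w,\kappa|q|)\subseteq K$;
\item $W\cap\Sigma=\emptyset$ and $\ND\cap-K^\circ=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:nd} and Carath\'eodory's theorem, some $\nu_0\in\ND$ lies in a cone $-\cone(\nu_1,\dots,\nu_d)$ with $\nu_i\in\ND$. Let $\mathcal C$ be the family of all such cones containing $\nu_0$, and let $C$ be their intersection. Since $\nu_0\notin Z$, the generators of each member of $\mathcal C$ are linearly independent, and its boundary lies in $Z$. Hence a ball that misses $Z$ and meets $C$ lies in $C$. It follows that $\partial C\subseteq Z$, so $\Sigma\cap C$ is a compact subset of $\intr C$. It contains $\nu_0$.

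Suppose that $-\nu\in\intr C$ for some $\nu\in\ND$. A member of $\mathcal C$ contains no line, so it does not contain $\nu$, and the ray $\nu_0+\R_+\nu$ meets one of its facets. This facet and $-\nu$ generate another member of $\mathcal C$. As $d\geq2$, the vector $-\nu$ lies on its boundary, a contradiction. Thus $\ND\cap-\intr C=\emptyset$.

The section $P=C^\circ\cap\{\langle\cdot,\nu_0\rangle=-1\}$ is compact and convex. Let $K$ be the cone over the closed $\tau$-neighborhood of $P$ in this hyperplane. Then (a) holds. So does (b), because $K$ is the union of a compact family of cones over balls of radius $\tau$. Moreover $K^\circ\setminus\{0\}\subseteq\intr C$, and $\intr K^\circ$ increases to $\intr C$ as $\tau\downarrow0$. This gives (c) for small $\tau$.
\end{proof}

\begin{lemma}\label{lem:penetrate}
For every $t$ there is $s$ such that, for all $a\in\R^d$ and $x,z\in X$,
\[(a-\intr K)\cap B(a,s)\subseteq\Omega(x,z)\quad\Longrightarrow\quad B(a,t)\subseteq\Omega(x,z).\]
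\end{lemma}

\begin{proof}
Otherwise, in the limit, a pair $x\neq z$ covers a cone $a-\intr K$. Fix $e\in\intr K$. The distance from $D(x,z)$ to $a-je-K$ tends to infinity with $j$. Choose $p\in D(x,z)$ realizing it up to an error $1$, and let $a'$ be the point of $a-je-K$ nearest to $p$. Then $p-a'\in-K^\circ$, and the open ball of center $a'$ and radius $|p-a'|-1$ misses $D(x,z)$. A limit point of $(T^px,T^pz)$ yields an element of $\ND\cap-K^\circ$, contradicting Lemma~\ref{lem:cone}.
\end{proof}

Call a closed set $V\subseteq\R^d$ \emph{$r$-stable} if $B(q-rw,r)\subseteq V$ with $w\in W$ implies $B(q,1)\subseteq V$. There is an $r$ such that all the sets $\Omega(x,y)\cup\Omega(x,z)$ are $r$-stable, since a limit of counterexamples would give an element of $W\cap\Sigma$. We fix this $r$. By Lemma~\ref{lem:cone}(a), there is also $\lambda\geq1$ with $|v|\leq\lambda|v+v'|$ for all $v,v'\in K$. Put $r_1=r/\kappa+2$ and $r_2=\lambda r_1$.

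For closed $V$, the set $V^K=\{a:a+K\subseteq V\}$ is closed and satisfies $V^K+K\subseteq V^K$.

\begin{lemma}\label{lem:expand}
Let $a\in V^K$, and suppose that $B(q,1)\subseteq V$ for all $q\in a+\partial K$ with $|q-a|\geq t$. Then:
\begin{enumerate}[label=(\roman*)]
\item if $B(a,t+2)\subseteq V$, then $B(a,1)\subseteq V^K$;
\item $B(a+v,1)\subseteq V^K$ for all $v\in K$ with $|v|\geq\lambda(t+2)$.
\end{enumerate}
If $V$ is $r'$-stable, the hypothesis holds for every $a\in V^K$ with $t=r'/\kappa$.
\end{lemma}

\begin{proof}
The hypothesis gives $B(q,1)\subseteq V$ for all $q\in a+K$ with $|q-a|\geq t+1$, and both items follow. The last assertion follows from Lemma~\ref{lem:cone}(b).
\end{proof}

\subsection{Fronts}
So far, stability is known only for unions of two sets $\Omega$. We now extend it to regions built from many of them, provided that a single one supports each boundary point.

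\begin{definition}
An \emph{$R$-front} of $x\in X$ is a closed set $\emptyset\neq U\subsetneq\R^d$ with $U+K\subseteq U$ such that, for every $a\in\partial U$:
\begin{enumerate}[label=(F\arabic*)]
\item $B(a+v,1)\subseteq U$ for all $v\in K$ with $|v|\geq r_2$;
\item there is $y\in X$ with $(a+K)\cap B(a,R)\subseteq\Omega(x,y)$ and $B(a,r_1)\not\subseteq\Omega(x,y)$.
\end{enumerate}
\end{definition}

Since $U=\partial U+K$, property (F1) holds for all $a\in U$. Note also that the complement of $U$ contains a translate of $-K$.

\begin{lemma}\label{lem:stable}
There is $R$ such that $U\cup\Omega(x,z)$ is $R$-stable for all $x,z\in X$ and every $R$-front $U$ of $x$.
\end{lemma}

\begin{proof}
Otherwise, for each $R$ there are $x,z,U,q$ and $w\in W$ such that $U\cup\Omega(x,z)$ contains $B(q-Rw,R)$ and omits a point $b\in B(q,1)$. Translating, we assume $|q|\leq\sqrt d$, and we let $R\to\infty$. Every limit point of $(x,z)$ is a pair of distinct points. The distance from $q$ to $U$ stays bounded, since otherwise such a limit would give an element of $W\cap\ND$. Choose $u\in U$ at bounded distance from $q$, and a unit vector $v\in\partial K$ orthogonal to $w$.

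Fix $e$ with $B(e,\sqrt d)\subseteq\intr K$. Let $s$ be given by Lemma~\ref{lem:penetrate} for $t=r_1+|e|+\sqrt d+1$. Iterating (F1), we get for all $j\geq1$
\[B(u+jr_2v,j)\subseteq U\qquad\text{and}\qquad B(b-jr_2v,j)\cap U=\emptyset.\]
The line $q-(s+1)w+\R v$ meets both balls for some $j$ independent of $R$. It therefore contains a point $a\in\partial U$ that stays bounded. Let $y$ be given by (F2) at $a$.

Fix $\tau\geq0$. Since $a\notin\intr U$, the cone $a-\tau v-\intr K$ misses $U$. For large $R$ we have $B(a-\tau v,s)\subseteq B(q-Rw,R)$, so Lemma~\ref{lem:penetrate} gives $B(a-\tau v,t)\subseteq\Omega(x,z)$.

Pass to a limit point of $(x,y,z,a,v,w)$, keeping the same names. Then $y,z\neq x$, the pair $(x,y)$ covers $a+\intr K$, and $(x,z)$ covers $B(a-\tau v,t-1)$ for all $\tau\geq0$. So the $r$-stable set $V=\Omega(x,y)\cup\Omega(x,z)$ contains $a+e+K$ and all the balls $B(a+e-\tau v,r_1)$. By Lemma~\ref{lem:expand}(i) and induction, $a+e-jv\in V^K$ for all $j\geq0$. Since $K-jv\supseteq B(-\kappa jw,\kappa j)$, the set $V$ contains $a+e+H_w$. Thus $w\in W\cap\Sigma$, a contradiction.
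\end{proof}

Fix this $R$, call $R$-fronts simply \emph{fronts}, and put $R_1=R/\kappa+2$. Given a front $U$ of $x$, write $V_z=U\cup\Omega(x,z)$. Then $U\subseteq V_z^K$, and Lemmas~\ref{lem:expand} and~\ref{lem:stable} give
\begin{equation}\label{eq:walk}
a\in V_z^K\ \text{ and }\ B(a,R_1)\subseteq\Omega(x,z)\quad\Longrightarrow\quad B(a,1)\subseteq V_z^K.
\end{equation}

\begin{lemma}\label{lem:push}
For each $x\in X$ there is $L$ such that, for every front $U$ of $x$, some front $U'$ of $x$ satisfies $U+B(0,1)\subseteq U'\subseteq U+B(0,L)$.
\end{lemma}

\begin{proof}
Put $R_2=R+R_1+2r$. For any $\delta>0$, the open sets $\{x':0<\dist(x',T^sx')<\delta\}$, $s\in\Z^d$, cover $X$. Taking $\delta$ small and a finite subcover, we find a finite set $A\subseteq\{T^sx:s\in\Z^d\}\setminus\{x\}$ such that every ball of radius $R_1+R_2+1$ lies in $\Omega(x,z)$ for some $z\in A$. Define the closed set $U'=\bigcup_{z\in A}V_z^K$.

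By \eqref{eq:walk}, $U'$ contains $U+B(0,R_2+1)$. If $a\in V_z^K$ is at distance greater than $L$ from $U$, then $(a+K)\cap B(a,L)\subseteq\Omega(x,z)$. This is impossible for large $L$, because $D(x,z)$ is syndetic for each $z\in A$. Hence $U'\subseteq U+B(0,L)\neq\R^d$.

Let $a\in\partial U'$, and choose $z\in A$ with $a\in V_z^K$. The ball $B(a,R_2)$ misses $U$, so $V_z$ coincides with $\Omega(x,z)$ on it. Let $q\in a+\partial K$. If $r/\kappa\leq|q-a|\leq R/\kappa$, then $B(q,1)\subseteq V_z$ by the $r$-stability of $\Omega(x,z)$. If $|q-a|\geq R/\kappa$, the same holds by the $R$-stability of $V_z$. So Lemma~\ref{lem:expand} applies with $t=r/\kappa$. Its item (ii) gives (F1). Since $a\notin\intr U'$, its item (i) gives $B(a,r_1)\not\subseteq\Omega(x,z)$, so (F2) holds with $y=z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take a pair $x\neq y$ covering $H_{\nu_0}$. By Lemmas~\ref{lem:cone}(a) and~\ref{lem:expand}, $U_0=\Omega(x,y)^K$ is a front of $x$. Lemma~\ref{lem:push} provides fronts $U_0\subseteq U_1\subseteq\cdots$ that exhaust $\R^d$, with $U_{j+1}\subseteq U_j+B(0,L)$.

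The cone $K^\circ$ contains no line, so by Theorem~\ref{thm:nd} there is $\nu\in\ND\setminus K^\circ$. As $\nu\notin-K^\circ$ too, there are $v_\pm\in K$ with $\langle v_-,\nu\rangle<0<\langle v_+,\nu\rangle$. Choose $x',y'$ and $s$ such that $\dist(x',y')>\ve$, while $\dist(T^px',T^py')\leq\ve/2$ whenever $\langle p,\nu\rangle<-s$.

Let $t$ be large. The visits of $x$ to any neighborhood of $x'$ are syndetic, so there is $b\in\Z^d\setminus U_0$ with $T^bx$ as close to $x'$ as we wish. For $z=T^{-b}y'$, we may thus assume that $b\in D(x,z)$ and that $(x,z)$ covers the set
\[P=\{q\in B(b,t):\langle q-b,\nu\rangle<-s\}.\]
Let $U$ be the last front $U_j$ not containing $b$, and pick $u\in U\cap B(b,L)$. If first $\tau$ and then $t$ are large enough, independently of $b$ and $u$, the $(R_1+\sqrt d)$-neighborhood of the segment from $u+\tau v_-$ to $b-\tau v_+$ lies in $P$. The first endpoint belongs to $U$. Applying \eqref{eq:walk} along the segment gives $b-\tau v_+\in V_z^K$. Hence $b\in U\cup\Omega(x,z)$, which is false.
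\end{proof}

\section{Simulation preserving determinism}\label{sec:sim}

From now on $G=\Z^d\times\Tor(G)$ with $d\geq2$, and $k=d+2$. The norm of an element of $G$ is that of its $\Z^d$-component. Fix a finite generating set $E\ni0$ of $G$. Fix also a set $\Gamma$ of \emph{colors}, consisting of all binary words of some length, and a map $\gamma\mapsto\bar\gamma$ from $\Gamma$ to $E$ such that $\bar0=0$ and every element of $E$ has at least $k$ preimages. The constants in $O(\cdot)$ and in $\poly(n)=n^{O(1)}$ depend only on these data, and $n$ is always assumed large in terms of them.

\subsection{Rules}
Put $u_0=-(1,\dots,1)/\sqrt d$ and $u_i=e_i$ for $1\leq i\leq d$. A unit vector $\nu$ is \emph{$n$-regular} if $|\nu-u_i|\geq1/n$ for all $i$. Set
\[F_n(\nu)=\{f\in\Z^d:|f|\leq n^3,\ \langle f,\nu\rangle\leq-1\}.\]
Expanding the square shows that
\begin{equation}\label{eq:inward}
|q+f|\leq|q|-\tfrac12\qquad\text{if }|q|\geq n^6\text{ and }f\in F_n(q/|q|).
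\end{equation}

Let $\mathcal A_n$ be the set of binary words of length $2^n$. A fixed number of initial bits of each symbol encode its \emph{steps} $\sigma_1,\dots,\sigma_d\in E-E$, the zero symbol having zero steps. A \emph{potential} of $x\in\mathcal A_n^{\Z^d}$ is a map $\psi\colon\Z^d\to G$ with $\psi(g+e_i)-\psi(g)=\sigma_i(x(g))$ for all $g$ and $i$.

\begin{definition}
An \emph{$n$-rule} $\cR$ assigns to each set $F=F_n(\nu)$, with $\nu$ $n$-regular, a circuit with at most $4^n$ NAND gates computing a map $\cR_F\colon\mathcal A_n^F\to\mathcal A_n$ with $\cR_F(0)=0$. We denote by $\cU(\cR)$ the set of configurations $x$ that have a potential and satisfy $x(g)=\cR_F((S^gx)|_F)$ for all $g$ and all such $F$.
\end{definition}

The set $\cU(\cR)$ is a subshift, and it contains the zero configuration.

Put $\eta=n^{-10d^2}$. We choose $\rho=\rho_n\in[n^7,n^7+1]\cap n^{-8d^2}\Z$ with the following property:
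\begin{equation}\label{eq:gap}
\parbox{0.82\linewidth}{every set of at most $d+1$ points of $\Z^d$ that lies in a ball of radius $\rho+\eta$ also lies in a ball of radius $\rho-12\rho\eta$.}
\end{equation}
Such a $\rho$ exists. Indeed, the intervals $(\rho-12\rho\eta,\rho+\eta]$ for the admissible values of $\rho$ are disjoint, and there are more than $n^{8d^2}$ of them. The sets in question have only $O(n^{7d^2})$ possible smallest enclosing radii.

For an integer $N$, we say that two pointed configurations $(x,p)$ and $(x',p')$ \emph{match} if, with $g=\lfloor p/N\rfloor$ and $g'=\lfloor p'/N\rfloor$, the configurations $S^gx$ and $S^{g'}x'$ agree on the balls of radius $\rho-3\eta$ centered at $p/N-g$ and $p'/N-g'$. In particular, $x(g)=x'(g')$ in that case.

\begin{proposition}\label{prop:sim}
For every large $n$ there are an integer $N=N_n\geq4^n$ and an $(n-1)$-rule $\cR_{n-1}$ with the following property. For every $n$-rule $\cR$ there is a map $\Theta\colon\cU(\cR)\to\cU(\cR_{n-1})$ with $\Theta S^g=S^{Ng}\Theta$ such that:
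\begin{enumerate}[label=(S\arabic*)]
\item The symbol $\Theta x(p)$ records the position $p\bmod N\in[0,N)^d$ and a color $\gamma(x,p)$. If $\psi$ is a potential of $x$, then $p\mapsto\psi(\lfloor p/N\rfloor)+\bar\gamma(x,p)$ is a potential of $\Theta x$.
\item The symbol $\Theta x(p)$ depends only on $p$ and on the restriction of $x$ to $B(p/N,\rho+\eta/2)$.
\item There is a ball in $[0,N)^d$, of radius between $2^n$ and $2^{-n}N$, on which $\Theta x$ does not depend on $x$.
\item Given $x^1,\dots,x^k\in\cU(\cR)$, sites $p_1,\dots,p_k$ and distinct colors $\gamma_1,\dots,\gamma_k$, there is $t\in\Z^d$ with $|t|\leq\eta N$ such that any two of the $(x^i,p_i+t)$ with the same color match. Moreover, if no two of them match, then $\gamma(x^i,p_i+t)=\gamma_i$ for all $i$.
\end{enumerate}
\end{proposition}

The rule $\cR_{n-1}$ does not depend on $\cR$, and this is what will allow us to stack infinitely many levels. The rest of the section proves the proposition. We describe a circuit that recomputes $x$ and its colors, and then spread its wires so thinly that each site of $\Theta x$ holds only $\poly(n)$ of them.

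\subsection{Colors}
A \emph{zone} is a cube $z+[0,4^{-n})^d$ with $z\in4^{-n}\Z^d$; we identify it with $z$. It is \emph{active} if its closure lies in the interior of a unit cell $g+[0,1]^d$, $g\in\Z^d$. Its \emph{key} in $x$ consists of $z-\lfloor z\rfloor$ and the pattern of $S^{\lfloor z\rfloor}x$ on $B(z-\lfloor z\rfloor,\rho-2\eta)$.

Inactive zones get the color $0$. For each active zone modulo $\Z^d$ and each bit of the color, choose independently a uniformly random polynomial over $\mathbb F_2$ of degree less than $k$ in the bits of that pattern. These polynomials define the colors of the active zones. Since they interpolate arbitrary values at $k$ points, any $k$ distinct keys of active zones receive independent uniform colors. We let $\gamma(x,p)$ be the color of the zone containing $p/N$, where $N$ will be a multiple of $4^n$.

Fix configurations $x^i$, zones $z_i$ and distinct colors $\gamma_i$. Since $d\geq2$, there are at least $16^n/\poly(n)$ vectors $\tau\in4^{-n}\Z^d\cap B(0,\eta)$ for which all the zones $z_i+\tau$ are active. Among them we can greedily select $4^n$ for which the sets $\{z_i+\tau\bmod\Z^d:1\leq i\leq k\}$ are pairwise disjoint, because each choice excludes at most $k^2$ vectors. Call $\tau$ successful if, for each $i$, the zone $z_i+\tau$ has color $\gamma_j$ in $x^i$, where $j$ is the least index giving the same key as $i$. The selected vectors succeed independently, each with probability at least $|\Gamma|^{-k}$. So all of them fail with probability at most $\exp(-4^n|\Gamma|^{-k})$.

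Only $\exp(2^n\poly(n))$ cases have to be considered, as only the $z_i\bmod\Z^d$, the nearby patterns and the $\gamma_i$ matter. We can therefore fix polynomials for which a successful $\tau$ always exists. Equal keys imply matching, so (S4) holds with $t=N\tau$.

\subsection{Wires}
Let $\zeta$ be the largest power of $2$ not exceeding $\eta/(d+3)$. A \emph{station} is a point $c\in\zeta\Z^d$, and its \emph{cube} $c+[0,\zeta)^d$ is a union of zones. For $x\in\cU(\cR)$, the restriction of $x$ to $B(c,\rho-\eta)$ determines:
\begin{enumerate}[label=(\alph*)]
\item the colors of the zones in the cube of $c$;
\item the symbols $x(g)$ such that $\bigl||g-c|-\rho\bigr|\leq\eta$ and $(g-c)/|g-c|$ is $n$-regular.
\end{enumerate}
Item (b) follows from \eqref{eq:inward} and the rule $\cR$. All these values are computed by a circuit of size $2^{O(n)}$ depending only on $c\bmod\Z^d$.

We put this circuit in a form whose wiring is independent of $\cR$ and of the polynomials. Station $c$ has registers $v_1,\dots,v_L$, where $L=2^{O(n)}$ depends only on $n$. The register $v_1$ equals $1$. The next registers list, in lexicographic order, the bits of $x$ on the box $\lfloor c\rfloor+[-2n^7,2n^7]^d$, with the bits of sites outside $B(c,\rho-\eta)$ replaced by $1$. Each remaining register is given by
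\begin{equation}\label{eq:register}
v_l=\sum_{i,j<l}P_{lij}v_iv_j\pmod 2,
\end{equation}
where the \emph{program bits} $P_{lij}$ depend on $c\bmod\Z^d$. The last registers are the \emph{outputs}, again in lexicographic order: one for each color bit of each zone of the cube, and one for each bit of each site of the box. Both NAND and copying have the form \eqref{eq:register}. So we can choose the program bits to make the outputs correct in cases (a) and (b).

Put $Q=L^3$, and number the triples $(l,i,j)$ lexicographically by $1\leq t\leq Q$. We now define \emph{wires}. Each wire has a value in $\{0,1\}$ and a \emph{domain} in $\R^d$.
\begin{itemize}
\item The \emph{input wire} $(g,b)$ carries the $b$-th bit of $x(g)$. Its domain is $B(g,\rho+\zeta b/Q)$.
\item For each term $t=(l,i,j)$ of \eqref{eq:register}, the \emph{gate wire} $(c,t)$ carries the partial sum for $v_l$ up to this term. Its domain is $B(c,\zeta(d+2-t/Q))$.
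\item There is one \emph{constant wire} carrying $1$, and one for each program bit of each station modulo $\Z^d$. Their domain is $\R^d$.
\end{itemize}
Each register is carried by a wire. The value of a gate wire is computed from at most four \emph{sources}: the preceding partial sum, if any, and the wires carrying $P_{lij}$, $v_i$ and $v_j$. The domain of each source contains the $\zeta/Q$-neighborhood of the domain of the gate. The domain of each output contains the $\zeta$-neighborhood of the cube of its station. The boundary of the domain of an input or gate wire is called its \emph{sphere}.

The group $\Z^d$ acts on wires by translation, fixing the constant wires. Its orbits are called \emph{types}. Writing their coordinates in binary, we name the types by distinct words $a\in\{0,1\}^m$, also read as integers in $[0,2^m)$, where $n\leq m=O(n)$.

\subsection{Storing the wires}
Fix an open simplex $\Delta$ with rational vertices and outer normals $u_0,\dots,u_d$, and $\delta>0$, such that $B(0,4\delta)\subseteq\Delta\subseteq B(0,1/4)$. Fix an integer $s$ and a map $\xi\colon\{0,1\}^s\to\Q^d\cap[0,1]^d$ with $\delta$-dense image. These choices depend only on $d$. Let $I_1,\dots,I_J$ be the $s$-element subsets of $\{1,\dots,m\}$, and set
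\[\ell_j=4^{m(J+1-j)}\quad(0\leq j\leq J+1),\qquad N=2^{n^2}\ell_0.\]
Then $J$ and $\log N$ are at most $\poly(n)$. \emph{For the rest of this section, all cells, zones, cubes, domains and spheres are dilated by $N$.}

We say that a wire is \emph{needed within $r$ of} $q\in\R^d$ in the following cases:
\begin{itemize}
\item its sphere meets $B(q,r)$, or it is a source of a gate wire whose sphere meets $B(q,r)$;
\item it is the output, at a station whose cube meets $B(q,r)$, corresponding to an input wire whose sphere meets $B(q,r)$;
\item it is the output for a color bit of an active zone that meets $B(q,r)$;
\item it is an input wire for a bit of the steps of $x(g)$, and the boundary of the cell of $g$ meets $B(q,r)$.
\end{itemize}
At most $\poly(n)$ wires are needed within $2\ell_0$ of any point. Indeed, only $\poly(n)$ centers of spheres are within reach, and concentric spheres are at least $N\zeta/Q>4\ell_0$ apart.

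For $0\leq j\leq J$, the \emph{candidates of scale $j$} for a wire of type $a$ are the simplices $o+\ell_j\Delta$ with centers
\[o\in\ell_j\Z^d+\ell_j\,\xi(a|_{I_j})+5a\,\ell_{j+1}(1,\dots,1),\]
where the middle term is omitted for $j=0$. The last term has norm at most $\delta\ell_j$. A candidate is a \emph{hole} of the wire if the wire is not needed within $\ell_0$ of $o$, and $o$ is at distance greater than $\ell_j$ from all its candidates of scales $j'<j$. A wire is \emph{stored} at $p\in\Z^d$ if $p$ lies in its domain and in none of its holes. Since $\ell_J\geq4^n$, the definitions give:
\begin{enumerate}[label=(H\arabic*)]
\item distinct holes of a wire are more than $2n^3$ apart;
\item a wire that is needed within $2n^3$ of $p$, and whose domain contains $p$, is stored at $p$.
\end{enumerate}

\begin{lemma}\label{lem:few}
At most $\poly(n)$ wires are stored at any site $p$.
\end{lemma}

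\begin{proof}
We may discard the wires needed within $2\ell_0$ of $p$. Each type has at most $\poly(n)$ wires whose domain contains $p$, so it suffices to count the types $a$ of the remaining stored wires.

Suppose first that $p$ lies in a candidate for $a$, and take one of least scale index $j$. It is not a hole, so its center is within $\ell_j$ of a candidate of scale $j'<j$, which does not contain $p$. Thus $p$ is within $2\ell_{j'+1}$ of a facet of the latter. There are $O(J)$ possibilities for $j'$, the facet, the value of $\xi$ and the point of $\ell_{j'}\Z^d$ involved. Once these are fixed, distinct values of $a$ give parallel hyperplanes at least $5\ell_{j'+1}$ apart, so $a$ is determined.

Now consider the types for which $p$ lies in no candidate. For each $j\geq1$, the density of the image of $\xi$ gives a word $\omega_j\in\{0,1\}^s$ such that $p$ lies in a candidate of scale $j$ whenever $a|_{I_j}=\omega_j$. Our types thus satisfy $a|_{I_j}\neq\omega_j$ for all $j$. By the Sauer--Shelah lemma, there are at most $(m+1)^s$ of them.
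\end{proof}

We define $\Theta x(p)$ to consist of its steps, a marker bit $1$, the position $p\bmod N$, the color $\gamma(x,p)$, and the sorted list of wires stored at $p$ with their values. Wires are named relative to the cell $\lfloor p/N\rfloor$. By Lemma~\ref{lem:few} this takes $\poly(n)$ bits, and we pad with zeros to obtain a symbol of $\mathcal A_{n-1}$. The construction is $N\Z^d$-equivariant.

The steps are defined so that (S1) holds. If $p$ and $p+e_i$ lie in the same cell, the $i$-th step is $\bar\gamma(x,p+e_i)-\bar\gamma(x,p)$. Otherwise both sites lie in inactive zones, and it is $\sigma_i(x(\lfloor p/N\rfloor))$. In both cases it belongs to $E-E$. By (H2), the color and the steps can be read from the position and the stored wires. The value of a wire whose domain contains $p$ depends only on the restriction of $x$ to $B(p/N,\rho+\zeta)$, which proves (S2).

For (S3), consider the points of $\ell_0\Z^d$ in the middle third of the inactive zone $[0,4^{-n}N)^d$. Each sphere passes within $2\ell_0$ of a proportion $O(4^n2^{-n^2})$ of them, and only $2^{O(n)}$ spheres meet the zone. So there is such a point $p_0$ with no wire needed within $2\ell_0$ of it. Every wire then has a hole of scale $0$ containing $B(p_0,\delta\ell_0)$. No wire is stored on this ball, and (S3) follows.

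\subsection{The simulating rule}
It remains to define $\cR_{n-1}$. Fix an $(n-1)$-regular vector $\nu$ and a site $p$, and call the sites of $p+F_{n-1}(\nu)$ \emph{visible}. For a unit vector $u$,
\begin{equation}\label{eq:see}
|u-\nu|\geq\frac1{2n^2}\quad\Longrightarrow\quad\langle f,u\rangle\geq1\ \text{ for some }f\in F_{n-1}(\nu).
\end{equation}
Indeed, one can take for $f$ a lattice point nearest to $4n^2(1+\sqrt d)(u-\nu)/|u-\nu|$.

\begin{lemma}\label{lem:visible}
Suppose that a wire is stored at $p$ but at no visible site. Then its sphere meets $B(p,n^3)$. If it is a gate wire, its sources are stored at every visible site. If it is an input wire, the corresponding output of the station whose cube contains $p$ has the same value and is stored at every visible site.
\end{lemma}

\begin{proof}
Suppose that the domain contains $B(p,n^3)$. By (H1), at most one hole meets this ball, so this hole contains all visible sites. But $p$ lies on or beyond one of its facets, say with outer normal $u_i$. By \eqref{eq:see} with $u=u_i$, so does a visible site, a contradiction. Hence the sphere meets $B(p,n^3)$.

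The assertions about storage now follow from (H2) and the inclusions between domains noted above. It remains to check the value of the output for an input wire $(g,b)$. If $c$ is the station, then $\bigl||g-c|-\rho\bigr|\leq\zeta+\zeta\sqrt d+n^3/N\leq\eta$. So the output is correct provided that $(g-c)/|g-c|$ is $n$-regular.

Suppose it is not. The unit vector $u$ pointing from $p$ to $Ng$ is then within $1/n+O(\zeta/\rho)$ of some $u_i$, whereas $|\nu-u_i|\geq1/(n-1)$. Thus \eqref{eq:see} applies to $u$. The resulting visible site $p+f$ is closer to $Ng$ than $p$ is, so it lies in the domain. By (H2) the wire is stored there, a contradiction.
\end{proof}

The following algorithm therefore recovers $\Theta x(p)$ from the visible symbols. Read $p\bmod N$ from any one of them. List the wires named in them, together with the wires whose sphere meets $B(p,n^3)$, and keep those that are stored at $p$. Copy their values, or compute them as in Lemma~\ref{lem:visible}. Finally, read off the color and the steps.

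This algorithm runs in time $\poly(n)$. Indeed, all numbers involved are rationals with $\poly(n)$ digits. The spheres passing near a point are found by binary search on the radius, for each of $\poly(n)$ centers, and sources and outputs are found by arithmetic on indices. To decide whether a wire is stored at $p$, one examines at most one candidate of each scale and compares its center with $O(1)$ candidates of each other scale. Each comparison is a distance computation in the fixed dimension $d$.

The algorithm uses $F_{n-1}(\nu)$ and the parameters $n,\rho,L,m$. It uses neither $\cR$ nor the color polynomials, which enter only through the values of the constant wires. We make it return $0$ if a marker bit is $0$ or if it exceeds its time bound. It is then computed by a circuit with fewer than $4^{n-1}$ gates, including the padding. These circuits form an $(n-1)$-rule $\cR_{n-1}$ with $\Theta(\cU(\cR))\subseteq\cU(\cR_{n-1})$. This completes the proof of Proposition~\ref{prop:sim}.\qed

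\section{Systems with $(d+2)$-fold topological minimal self-joinings}\label{sec:lower}

\subsection{The system}
Fix a large $n_0$. For $n\geq n_0$ put $\cU_n=\cU(\cR_n)$. For $n>n_0$, let $\Theta_n\colon\cU_n\to\cU_{n-1}$ be given by Proposition~\ref{prop:sim} with $\cR=\cR_n$. A \emph{tower} is a sequence $y=(x_n)_{n\geq n_0}\in\prod_n\cU_n$ such that, for each $n>n_0$,
\[x_{n-1}=S^{a_n}\Theta_nx_n\quad\text{for some }a_n\in[0,N_n)^d\cap\Z^d.\]
The vector $a_n$ is recorded in $x_{n-1}(0)$. The sets $\cU_n$ are nonempty and compact and the maps $\Theta_n$ are continuous, so the towers form a nonempty compact space.

The \emph{parent} of a site $p$ of level $n-1$ is the site $\lfloor(p+a_n)/N_n\rfloor$ of level $n$. For $p\in\Z^d$, let $S^py$ be the tower obtained by shifting $x_{n_0}$ by $p$, and each higher level by the ancestor of $p$ at that level. This is a continuous $\Z^d$-action. It is free, because it acts on $(a_n)_n$ as an odometer. Let $Y$ be a minimal subsystem.

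Put $h=h_{n_0}=2^{n_0}$ and $h_n=N_nh_{n-1}$. With $\psi$ a potential of $x_{n_0}$, define the continuous cocycle
\[\alpha(y,p)=hp+\psi(p)-\psi(0)\in G,\]
and let $\Z^d$ act on $Y\times G$ by $p\cdot(y,v)=(S^py,v+\alpha(y,p))$. We have $|\alpha(y,p)-hp|\leq h|p|/2$, so this action is proper. It is also cocompact, since taking $p$ nearest to $-v/h$ replaces $|v|$ by at most $|v|/2+h\sqrt d$. Hence
\[X=(Y\times G)/\Z^d\]
is compact, metrizable and zero-dimensional. The group $G$ acts on $X$ by $T^w[y,v]=[y,v+w]$. This action is free and minimal, because the action on $Y$ is.

Given $(y,v)$, we assign to each site $g$ of level $n$ a \emph{placement} $\Phi_n(g)\in G$. Set $\Phi_{n_0}(p)=v+\alpha(y,p)$, and define the higher levels by
\begin{equation}\label{eq:place}
\Phi_{n-1}(p)=\Phi_n(g)+h_{n-1}\pi+\bar\gamma,
\end{equation}
where $g$ is the parent of $p$, and $\pi$ and $\gamma$ are the position and the color recorded in $x_{n-1}(p)$. By (S1) and induction, $\Phi_n(g)$ does not depend on the child $p$, and $g\mapsto\Phi_n(g)-h_ng$ is a potential of $x_n$.

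Changing the representative of a point of $X$ only renumbers the sites of each level by a translation, and $T^w$ adds $w$ to all placements. Given a site of level $n$, there is a representative in which this site is $0$ and $a_m=0$ for all $m\leq n$. We say that this representative is \emph{rooted} at the site.

\begin{lemma}\label{lem:local}
Consider two representatives rooted at level $n$, whose configurations of level $n-1$ agree on a ball $B(o,r)$ with $r\geq2^n$. Then, for $n_0\leq m<n$, their configurations of level $m$ agree on $(h_{n-1}/h_m)B(o,r/2)$. Moreover, if $p\in(h_{n-1}/h)B(o,r/4)$ is a site of level $n_0$ with ancestor $g$ at level $n$, then $\Phi_{n_0}(p)-\Phi_n(g)$ is the same for both.
\end{lemma}

\begin{proof}
By (S2), passing from level $m$ to level $m-1$ reduces the radius, measured in units of level $n-1$, by at most $\rho_m+1$. The total loss is at most $2n^8<r/2$. The second assertion follows from the first and \eqref{eq:place}.
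\end{proof}

\subsection{Stacks}
Fix points $\mathbf x^1,\dots,\mathbf x^k\in X$ on distinct orbits, with configurations $x_n^i$ and placements $\Phi_n^i$. Fix also $M>0$.

\begin{definition}
An \emph{$n$-stack} is a choice of one site $g_i$ of level $n$ in each $\mathbf x^i$ such that, for all $i\neq j$:
\begin{enumerate}[label=(T\arabic*)]
\item $|\Phi^i_n(g_i)-\Phi^j_n(g_j)|_\infty\leq(1-\frac1{2k})h_n$;
\item $x^i_n(g_i)\neq x^j_n(g_j)$ or $|\Phi^i_n(g_i)-\Phi^j_n(g_j)|>M$.
\end{enumerate}
\end{definition}

We will find stacks at all high levels and then carry them downwards. When the points are rooted at level $n$, we write $\beta_i\in\R^d$ for the $\Z^d$-component of $\Phi_n^i(0)$ divided by $h_n$. The letters $N,\rho,\eta$ refer to level $n$.

\begin{lemma}\label{lem:step}
Let the points be rooted at level $n>n_0$. Let $q\in\R^d$ satisfy $|q-\beta_i|\leq n$ for all $i$, and let $\gamma_1,\dots,\gamma_k$ be distinct colors. Then there are sites $p_i$ of level $n-1$ satisfying (T1) and $|\beta_i+p_i/N-q|\leq3\eta/2$, such that any two of the $(x^i_n,p_i)$ with the same color match. If no two match, their colors are $\gamma_1,\dots,\gamma_k$.
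\end{lemma}

\begin{proof}
Any $k$ points of $\R/\Z$ leave a gap of length at least $1/k$. So, after moving $q$ by at most $\sqrt d/N$, all coordinates of the vectors $N(q-\beta_i)$ have fractional part in $[\frac1{2k},1-\frac1{2k}]$. Let $p_i=\lfloor N(q-\beta_i)\rfloor+t$, with $t$ given by (S4). By \eqref{eq:place},
\[\Phi^i_{n-1}(p_i)=h_n\beta_i+h_{n-1}p_i+O(n)=h_{n-1}\bigl(Nq+t-\{N(q-\beta_i)\}\bigr)+O(n),\]
where braces denote fractional parts. As $h_{n-1}\geq2^{n-1}$, this gives (T1).
\end{proof}

The next lemma is the only place where the value $k=d+2$ is used.

\begin{lemma}\label{lem:top}
For all sufficiently large $n$ there is an $(n-1)$-stack.
\end{lemma}

\begin{proof}
Fix in each $\mathbf x^i$ a site of level $n_0$ with placement $O(h)$, and root $\mathbf x^i$ at its ancestor of level $n$. Then $\beta_i=O(1)$ by \eqref{eq:place}. Link $i$ and $j$ if $\beta_i-\beta_j$ is within $2^{-n}$ of $\Z^d$, and call the connected components \emph{classes}. After moving the roots by $O(1)$ sites, the $\beta_i$ in each class are within $k2^{-n}$ of a common vector $\beta=O(1)$. For $i,j$ in this class, we say that a site $g$ \emph{separates} $i$ and $j$ if $|\beta+g|\leq\rho+\eta$ and $x^i_n(g)\neq x^j_n(g)$.

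\emph{Step 1. For large $n$, if $i\neq j$ lie in one class and no site separates them, then $|\Phi^i_n(g)-\Phi^j_n(g)|>M$ for all $|g|\leq n$.}

The two configurations have the same steps on $B(-\beta,\rho)$, so this difference is a constant $w\in G$ for $|g|\leq n$. If the assertion fails, the same $i$, $j$ and $w$ occur for infinitely many $n$. By (S2), $x^i_{n-1}$ and $x^j_{n-1}$ agree on $B(-N\beta,\eta N/2)$, so Lemma~\ref{lem:local} applies to this ball. Let $p$ be the current number of the site that we fixed in $\mathbf x^i$. Its placement is $h_n\beta_i+hp+O(n)$ and is bounded, so
\[|hp+h_n\beta|\leq k2^{-n}h_n+O(n)=o(\eta h_n).\]
Thus $p$ lies deep inside the balls of Lemma~\ref{lem:local}. Acting by $p$ on both representatives, we obtain a fixed representative $(y,v)$ of $\mathbf x^i$ and representatives $(y^{(n)},v)$ of $T^w\mathbf x^j$ with $y^{(n)}\to y$. Hence $\mathbf x^i=T^w\mathbf x^j$, a contradiction.

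\emph{Step 2. Selecting separating sites.}

Suppose that $g$ separates $i$ and $j$, that $|\beta+g|>\rho-1/4$, and that the direction of $\beta+g$ is $n$-regular. By the rule $\cR_n$ and \eqref{eq:inward}, some site $g'$ with $|\beta+g'|\leq\rho-1/4$ also separates them. So we need only consider sites for which $|\beta+g|\leq\rho-1/4$ or the direction of $\beta+g$ is not $n$-regular.

In a class with $l$ elements, select such sites one at a time, each separating a pair not yet separated. Each selection strictly refines a partition of the class. So at most $l-1$ selected sites separate all the pairs that can be separated. Let $P\subseteq B(0,\rho+\eta)$ be the set of points $\beta+g$ obtained from the selected sites of all classes.

\emph{Step 3. There is $q\in B(0,1)$ with $P\subseteq B(q,\rho-5\eta)$.}

We may assume that $P\neq\emptyset$. If there is only one class, then $P\subseteq\beta+\Z^d$ and $|P|\leq k-1=d+1$. By \eqref{eq:gap}, $P\subseteq B(q_0,\rho-12\rho\eta)$ for some $q_0$, and necessarily $|q_0|\leq2\rho$. By convexity of the norm, every point of $P$ is within $\rho+\eta-6\eta$ of $q=q_0/(2\rho)$.

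If there are at least two classes, then $|P|\leq k-2=d$. Each point of $P$ outside $B(0,\rho-1/4)$ has direction within $1/n$ of one of $u_0,\dots,u_d$, and at least one of these $d+1$ vectors is not used. Any $d$ of them are linearly independent. Hence there is a unit vector $v$ whose scalar product with all these directions is at least some $\theta>0$ depending only on $d$. Take $q=v/8$. For large $n$, these points are within $\rho+\eta-\theta/16$ of $q$, and the other points of $P$ are within $\rho-1/8$ of $q$.

\emph{Step 4. Conclusion.}

Apply Lemma~\ref{lem:step} to $q$ and any distinct colors. Suppose that (T2) fails for $p_i$ and $p_j$, and let $g_i,g_j=O(1)$ be their parents. The symbols at $p_i$ and $p_j$ are equal, so \eqref{eq:place} gives $|\Phi^i_n(g_i)-\Phi^j_n(g_j)|\leq M$. Therefore
\[|\beta_i+g_i-\beta_j-g_j|\leq(M+O(1))/h_n\leq2^{-n},\]
which shows that $i$ and $j$ lie in one class and that $g_i=g_j$. The colors are equal too, so $x^i_n$ and $x^j_n$ agree on $B(p_i/N,\rho-3\eta)$. Since $|\beta+p_i/N-q|\leq2\eta$, Step~3 shows that this ball contains all selected sites of the class. Hence no site separates $i$ and $j$, and this contradicts Step~1.
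\end{proof}

\begin{lemma}\label{lem:down}
If $n>n_0$, the sites of any $n$-stack have children forming an $(n-1)$-stack. If the symbols of the $n$-stack are pairwise distinct, these children can be given any prescribed distinct colors.
\end{lemma}

\begin{proof}
Root the points at the sites of the stack. By (T1), there is $q$ with $q-\beta_i\in[\frac1{4k},1-\frac1{4k}]^d$ for all $i$. The sites $p_i$ given by Lemma~\ref{lem:step} then lie in $[0,N)^d$, so they are children of the roots. Suppose that (T2) fails for $p_i$ and $p_j$. By \eqref{eq:place}, the placements of their parents differ by at most $M$. As the colors are equal, $(x^i_n,p_i)$ and $(x^j_n,p_j)$ match, so the parents carry the same symbol. This contradicts (T2) at level $n$. Finally, if the symbols of the parents are distinct, no two of the $(x^i_n,p_i)$ match, and the colors are the prescribed ones.
\end{proof}

\subsection{Density of orbits}

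\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\mathbf x^1,\dots,\mathbf x^k$ lie on distinct orbits, and let $O_1,\dots,O_k\subseteq X$ be nonempty open sets. Choose nonempty cylinder sets $C_i\subseteq Y$, each prescribing finitely many symbols on finitely many levels, and elements $v_i\in G$, such that $[y,v_i]\in O_i$ for all $y\in C_i$.

Let $m$ be large. By (S3) and Lemma~\ref{lem:local}, all towers of $Y$ rooted at level $m$ agree on certain balls of the lower levels. At each fixed level, the radius of this ball tends to infinity with $m$. Since $Y$ is minimal, the visits to $C_i$ are uniformly syndetic. So there are sites $p_i$ of level $n_0$ and elements $w_i\in G$ such that every representative $(y,v)$ rooted at level $m$ satisfies
\begin{equation}\label{eq:blank}
S^{p_i}y\in C_i\qquad\text{and}\qquad\Phi_{n_0}(p_i)=\Phi_m(0)+w_i.
\end{equation}
The upper bound on the radius in (S3) gives $|w_i-w_j|=O(2^{-m}h_m)$. We fix $m$ so large that
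\begin{equation}\label{eq:small}
|(w_i-v_i)-(w_j-v_j)|<\frac{h_m}{2k}\qquad\text{for all }i,j.
\end{equation}

Put $m'=m+|G/h_m\Z^d|$ and $M=\sqrt d\,h_{m'}$. By Lemmas~\ref{lem:top} and~\ref{lem:down}, there is an $m'$-stack. By (T1), (T2) and the choice of $M$, its symbols are pairwise distinct. We descend from it to level $m$ using Lemma~\ref{lem:down}, prescribing distinct colors at each step, so that the symbols remain distinct.

Modulo $h_m\Z^d$, equation \eqref{eq:place} shows that each step adds $\bar\gamma_i$ to the $i$-th placement. By the choice of $\Gamma$, the tuple $(\bar\gamma_1,\dots,\bar\gamma_k)$ can be any element of $E^k$. Since $E$ generates $G$ and contains $0$, every element of the finite group $G/h_m\Z^d$ is a sum of exactly $m'-m$ elements of $E$. We can therefore reach an $m$-stack $(g_i)$ with
\[\Phi^i_m(g_i)+w_i-v_i\in h_m\Z^d\qquad\text{for all }i.\]
By (T1) and \eqref{eq:small}, these $k$ elements differ by less than $h_m$ in the supremum norm. So they are all equal to the same element $v$. Rooting $\mathbf x^i$ at $g_i$ and using \eqref{eq:blank}, we find that $\mathbf x^i=[y_i,v+v_i]$ with $y_i\in C_i$. Hence $T^{-v}\mathbf x^i\in O_i$ for all $i$.

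Thus the free minimal system $(X,T,G)$ has $(d+2)$-fold TMSJ. It is zero-dimensional, and it is expansive by Theorem~\ref{thm:exp}, so it is conjugate to a subshift.
\end{proof}

\end{document}
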